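# Maximal Minkowski decompositions in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beckwith, Grimm, Soprunova and Weaver proved that the summands of a maximal Minkowski decomposition in $\mathbb R^3$ have at most four interior lattice points in total. We show that in $\mathbb R^n$ the largest possible total is $\Theta(2^n)$ and is at most $(1+o(1))2^n$. The upper bound holds for a larger count, for which it is asymptotically sharp. It rests on a structure theorem: all but $O(n^4\log^2 n)$ summands of a maximal decomposition are empty simplices. We also show that in every fixed dimension the Minkowski length can be computed in time polynomial in the binary size of the input.

## 1. Introduction

The *Minkowski length* $L(P)$ of a polytope $P\subset\mathbb R^n$ is the largest number $L$ of positive-dimensional lattice polytopes $Q_i$ with $Q_1+\dots+Q_L\subseteq P$. Such a sum with $L=L(P)$ is a *maximal decomposition* in $P$. Allowing only lattice segments as summands gives the same number $L(P)$.

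Define the *excess* of a lattice polytope $Q$ by
$$\operatorname{exc}(Q)=|Q\cap\mathbb Z^n|-\dim Q-1 .$$
It vanishes exactly when $Q$ is an *empty simplex*, that is, a simplex whose only lattice points are its vertices. It is at least the number of non-vertex lattice points of $Q$. In particular, it bounds the number of lattice points in the relative interior of a summand.

Taking suprema over all maximal decompositions in all lattice polytopes in $\mathbb R^n$, put
$$I_n=\sup\sum_i|\operatorname{int}(Q_i)\cap\mathbb Z^n|,\qquad E_n=\sup\sum_i\operatorname{exc}(Q_i).$$
Interiors are taken in $\mathbb R^n$. Clearly $I_n\le E_n$.

### Previous results

Soprunov and Soprunova [8] proved $I_2=1$. Beckwith, Grimm, Soprunova and Weaver [2, Theorem 3.14] proved $I_3=4$. Meyer, Soprunov and Soprunova [7] later described the maximal decompositions in $\mathbb R^3$ in detail. They used computer search and the classification of 3-polytopes of Minkowski length one, due to Whitney and to Blanco and Santos [3]. I know of no published upper bound on $I_n$ for $n\ge4$.

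For a single summand, Choi, Lam and Reznick [4] proved that a lattice polytope in $\mathbb R^n$ with $L=1$ has at most $2^n$ lattice points, and that this is attained for every $n$. For $n\geq4$ their examples have lattice width one, and so have no interior lattice points.

Algorithms for $L(P)$ were given in [8] for $n=2$ and in [2, Theorem 2.7] for $n=3$. They are polynomial in $|P\cap\mathbb Z^n|$, which can be exponential in the input size. The paper [2] reports an unsuccessful attempt at $n=4$. In all dimensions, [9] bounds the determinants of the generators of an inclusion-minimal maximal decomposition. For the lattice diameter, where all segments must be parallel, Averkov, Brose, De Loera, Lopez-Campos and Torres [1] give a polynomial-time algorithm in fixed dimension.

### New results

Throughout, $n\ge2$. The implied constants in Theorems A and B are absolute.

**Theorem A.** *In any maximal decomposition in $\mathbb R^n$, at most $O(n^4\log^2n)$ summands are not empty simplices. There is a maximal decomposition with $n-1$ summands, each having an interior lattice point.*

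**Theorem B.**

1. *We have*
$$2^n-n-1\le E_n\le 2^n+O\big((3/2)^n\,n^4\log^2n\big).$$
*Moreover, in any maximal decomposition, all summands but one have total excess $O(3^{n/2}n^4\log^2n)$.*
2. *There is an absolute constant $c>0$ such that, for every $n$, some lattice polytope $Q\subset\mathbb R^n$ with $L(Q)=1$ has at least $c\,2^n$ interior lattice points.*

*Consequently $E_n\sim2^n$ and $c\,2^n\le I_n\le(1+o(1))2^n$.*

**Theorem C.** *Fix $n$. Given a rational polytope $P\subset\mathbb R^n$, one can compute $L(P)$ and a maximal decomposition in time polynomial in the binary encoding length of $P$. The decomposition is returned as a list of segments with multiplicities.*

The values $I_2=1$ and $I_3=4$ both equal $2^n-n-1$. We do not decide whether this exact formula persists, and we do not optimize $c$.

## 2. Preliminaries

Write $h_K(u)=\max_{x\in K}\langle u,x\rangle$ for the support function of $K$. Lattice segments always have distinct endpoints.

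Call a family $Q_1,\dots,Q_k$ of positive-dimensional lattice polytopes *tight* if $L(Q_1+\dots+Q_k)=k$. The following facts are immediate from the definition of $L$. The summands of a maximal decomposition form a tight family. Subfamilies of a tight family are tight. Tightness is preserved when each member is replaced by a positive-dimensional lattice subpolytope.

Two distinct lattice points that are congruent modulo $m$ span a sum of $m$ lattice segments. This gives the standard bound (see [7])
$$|P\cap\mathbb Z^n|\le (L(P)+1)^n. \tag{1}$$

A set is *Sidon* if $a+b=c+d$, for elements of the set, implies $\{a,b\}=\{c,d\}$ as multisets. A nontrivial solution has the form $a+(a+v+w)=(a+v)+(a+w)$ with $v,w\ne0$. Hence a positive-dimensional lattice polytope has $L=1$ if and only if its set of lattice points is Sidon.

## 3. Proof of Theorem A

We replace each summand by a random lattice segment inside it, and show that enough room remains for one more segment. The first lemma measures the room gained from one summand.

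**Lemma 1.** *Let $Q\subset\mathbb R^n$ be a lattice polytope that is not an empty simplex. There are a lattice polytope $Q'\subseteq Q$, a point $o\in Q'$, and a random lattice segment $T\subseteq Q'$ such that*
$$\mathbb E\,[h_{Q'}(u)-h_T(u)]\ge\frac{h_{Q'-o}(u)}{n+2}\qquad\text{for all }u.$$

*Proof.* The lattice points of $Q$ are affinely dependent. A minimal dependent subset $C$ has at most $n+2$ points and a partition $C=C^+\sqcup C^-$ with
$$o:=\sum_{a\in C^+}\lambda_aa=\sum_{b\in C^-}\mu_bb,\qquad \lambda_a,\mu_b>0,\qquad\sum\lambda_a=\sum\mu_b=1.$$
Let $Q'=\operatorname{conv}C$. For $(a,b)\in C^+\times C^-$, take $T=[a,b]$ with probability $(\lambda_a+\mu_b)/|C|$. These probabilities sum to one.

Fix $u$. Put $\delta_x=h_{Q'}(u)-\langle u,x\rangle\ge0$ for $x\in C$, and put $H=h_{Q'-o}(u)$. Then $H=\sum\lambda_a\delta_a=\sum\mu_b\delta_b$, and $h_{Q'}(u)-h_{[a,b]}(u)=\min(\delta_a,\delta_b)$. The claim is trivial if $H=0$. Otherwise
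$$(\lambda_a+\mu_b)\min(\delta_a,\delta_b)\ge\min(\lambda_a\delta_a,\mu_b\delta_b)\ge\frac{\lambda_a\delta_a\cdot\mu_b\delta_b}{H}.$$
The right side sums to $H$ over all pairs $(a,b)$. ∎

Next we find a subfamily in which no member dominates the sum in any direction.

**Lemma 2.** *Let $Q_1,\dots,Q_k$ be tight, and write $S_J=\sum_{i\in J}Q_i$. Let $M\ge2$ be an integer with $k>Mn\ln(k+1)$. Then there is a nonempty $J\subseteq\{1,\dots,k\}$ with*
$$M(Q_i-Q_i)\subseteq S_J-S_J\qquad\text{for all }i\in J.$$

*Proof.* Let $N(J)=|S_J\cap\mathbb Z^n|$, with $N(\emptyset)=1$. Suppose a nonempty $J$ fails the condition. Then for some $i\in J$ there is a difference $v$ of two vertices of $Q_i$ with $Mv\notin S_J-S_J$. By convexity, each coset of $\mathbb Zv$ in $\mathbb Z^n$ meets $S_J$ in at most $M$ points.

After a lattice translation, $S_J$ contains $S_{J\setminus\{i\}}+[0,v]$. So a coset meeting $S_{J\setminus\{i\}}$ in $t\ge1$ points meets $S_J$ in $t'$ points, where $t+1\le t'\le M$. Thus $t\le(1-1/M)t'$. Summing over cosets gives
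$$N(J\setminus\{i\})\le(1-1/M)N(J).$$
If every nonempty $J$ failed, we could delete all $k$ indices one at a time. By (1) this would give $1\le e^{-k/M}(k+1)^n<1$. ∎

**The upper bound.** Let $Q_1,\dots,Q_k$ be a tight family with no empty simplices. Replace each $Q_i$ by the subpolytope from Lemma 1, with point $o_i$ and random segment $T_i$. Choose the $T_i$ independently. Put
$$\tau=n\ln(2k+1)+3,\qquad M=\lceil2(n+1)(n+2)(\tau+n+1)\rceil .$$
We claim that
$$k\le Mn\ln(k+1). \tag{2}$$
This gives $k=O(n^4\ln^2(2k+1))$, and hence $k=O(n^4\log^2n)$.

Suppose (2) fails, and take $J$ from Lemma 2. Put
$$S=S_J,\qquad Z=\sum_{i\in J}T_i,\qquad o=\sum_{i\in J}o_i,\qquad D=\operatorname{conv}\bigcup_{i\in J}(Q_i-Q_i).$$
Then $Z\subseteq S$ and $MD\subseteq S-S$. Let $V$ be the linear span of $D$. Since $D=-D$, the function $\|u\|=h_D(u)$ is a norm on $V$. For $u\in V$ define
$$F(u)=h_S(u)-h_Z(u)-\frac{h_{S-o}(u)}{2n+4}.$$
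We bound $F$ from below by the standard combination of exponential moments and a net.

Let $\|u\|=1$. The variables $Y_i=h_{Q_i}(u)-h_{T_i}(u)$ are independent and lie in $[0,1]$. Since $e^{-y}\le1-y/2$ on $[0,1]$, we have $\mathbb Ee^{-Y_i}\le e^{-\mathbb EY_i/2}$. Lemma 1 now gives
$$\mathbb Ee^{-F(u)}\le1.$$
By the usual volume bound, the unit sphere of $\|\cdot\|$ has a $(1/k)$-net $\mathcal N$ with $|\mathcal N|\le(2k+1)^n$. Fix an outcome with $\sum_{u\in\mathcal N}e^{-F(u)}\le|\mathcal N|$. Then $F\ge-n\ln(2k+1)$ on $\mathcal N$.

The sets $Q_i-o_i$ and $T_i-o_i$ lie in $D$, so their support functions are 1-Lipschitz for $\|\cdot\|$. Therefore $F$ is $3k$-Lipschitz. It is also positively homogeneous, so
$$F(u)\ge-\tau\|u\|\qquad(u\in V). \tag{3}$$

Let $\bar s$ be the centroid of $S$. The classical inclusion $-(S-\bar s)\subseteq n(S-\bar s)$ gives $MD\subseteq S-S\subseteq(n+1)(S-\bar s)$. Hence
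$$h_{S-o}(u)\ge\langle u,\bar s-o\rangle+\frac M{n+1}\|u\|.$$
Put $y=(\bar s-o)/(2n+4)\in V$. By (3) and the choice of $M$,
$$h_S(u)\ge h_Z(u)+\langle u,y\rangle+(n+1)h_D(u)\qquad(u\in V).$$
Both $S$ and $Z$ lie in $o+V$, so this means $Z+y+(n+1)D\subseteq S$.

Choose a basis $v_1,\dots,v_d$ of $V$ among the vertices of $D$, which are lattice vectors. Rounding the coordinates of $y$ in this basis gives a lattice point $z\in y+nD$. Then
$$Z+[z,z+v_1]\subseteq S .$$
The left side is a sum of $|J|+1$ lattice segments, contradicting tightness. This proves (2).

**The example.** Work in the lattice $\mathbb Z^{n+1}/\mathbb Z(1,\dots,1)\cong\mathbb Z^n$. Let $K$ be the convex hull of the images of the $n+1$ unit vectors. The origin is interior to $K$.

The linear forms $f_j(v)=\sum_iv_i-(n+1)v_j$ are well defined on the quotient and sum to zero. So $\Phi(R)=\sum_j\max_Rf_j$ is translation invariant, monotone and Minkowski additive. We have $\Phi(K)=n+1$.

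Let $v$ be a nonzero lattice vector, and suppose its smallest coordinate occurs $t$ times, where $1\le t\le n$. For each of those $t$ indices, $f_j(v)\ge n+1-t$. Hence $\Phi([0,v])\ge t(n+1-t)\ge n$. It follows that
$$L((n-1)K)\le(n^2-1)/n<n.$$
So $n-1$ copies of $K$ form a maximal decomposition in $(n-1)K$. ∎

## 4. Proof of Theorem B(1)

The lower bound follows from the polytopes of [4], which have $L=1$ and $2^n$ lattice points.

For the upper bound, let $A$ and $B$ be the sets of lattice points of two summands, with $|A|\ge|B|$. The equation $a+b=a'+b'$, with $a,a'\in A$ and $b,b'\in B$, has $|A||B|$ solutions with $b=b'$. Since $A$ is Sidon, it has at most one solution for each ordered pair $b\ne b'$. So there are at most $2|A||B|$ solutions. By Cauchy–Schwarz, $|A+B|\ge|A||B|/2$. The sum of the two summands has Minkowski length two, so (1) gives
$$|A||B|\le2\cdot3^n. \tag{4}$$

By Theorem A, only $k=O(n^4\log^2n)$ summands have positive excess. Choose a summand with the most lattice points, say $x$ of them. By (1), $x\le2^n$. By (4), each other summand has at most
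$$\min(x,\,2\cdot3^n/x)\le\sqrt2\cdot3^{n/2}$$
lattice points. This proves the assertion about all summands but one.

If $x\ge2^{n-1}$, the total excess is at most $2^n+4k(3/2)^n$. Otherwise it is at most $2^{n-1}+k\sqrt2\cdot3^{n/2}$, which is below $2^n$ for large $n$. The remaining values of $n$ are absorbed in the implied constant. ∎

## 5. Proof of Theorem B(2)

We first build a polytope whose interior contains most vertices of a cube of bounded codimension. These points will be only barely interior. That allows us to destroy all parallelograms by a quadratic lift without creating unwanted lattice points. The lift uses the parabola idea of Erdős and Turán for Sidon sets. The repeated use of two consecutive layers follows [4].

We treat convex combinations as expectations of random points.

### 5.1. A base polytope

For an integer $\rho\ge3$, define vectors in $\mathbb Z^\rho$ by
$$u_0=e_1,\qquad u_1=e_2-e_1,\qquad u_i=2e_{i+1}-e_i\ \ (2\le i<\rho),\qquad u_\rho=-e_\rho .$$
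The vectors $u_1,\dots,u_\rho$ form a lattice basis. We have $\sum_{i=0}^\rho w_iu_i=0$, where $w_0=w_1=1$ and $w_i=2^{i-2}$ for $i\ge2$. Put
$$h=\sum w_i=2^{\rho-1}+1,\qquad\omega=1/h.$$
The origin is interior to the simplex $\Sigma=\operatorname{conv}(u_0,\dots,u_\rho)$, with barycentric coordinates $w_i/h$.

*The only lattice points of $\Sigma$ are its vertices and $0$.* Indeed, suppose a convex combination $\sum\mu_iu_i$ is a lattice point. Then $\mu_i-\mu_0w_i\in\mathbb Z$ for all $i$. Summing gives $\mu_0=a/h$ for an integer $a$. If $a=0$ or $a=h$, the point is a vertex. Otherwise, each $\mu_i$ is at least the fractional part of $aw_i/h$. For $a=1$ this forces the point to be $0$. For $2\le a<h$ it gives
$$1\ge a-\sum_{i=2}^\rho\lfloor aw_i/h\rfloor .$$
But $aw_i/h<a/2^{\rho+1-i}$, so $\lfloor aw_i/h\rfloor\le(a-1)/2^{\rho+1-i}$. The sum is therefore less than $a-1$, a contradiction.

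Put $r=11\rho$. Place a copy of $\Sigma$ in each factor of $\mathbb R^r=(\mathbb R^\rho)^{11}$, and let $G$ be the convex hull of these copies. Call the eleven copies of $u_0$ *light*. Let $\Gamma=G\cap\mathbb Z^r$ and $g=|\Gamma|$. The origin is interior to $G$, and the following hold.

* **(G1)** *$\Gamma$ consists of $0$ and the vertices of $G$, which are the vertices of the copies. Thus $g=11(\rho+1)+1$.* A point of $G$ has components in $\theta_1\Sigma,\dots,\theta_{11}\Sigma$ for some $\theta_i\ge0$ with sum one. A nonzero integral component is a vertex of $\Sigma$, which forces the corresponding $\theta_i$ to be $1$.
* **(G2)** *$\Gamma$ is Sidon.* A nontrivial linear relation among the vertices has at least $\rho+1>2$ coefficients of the same sign.
* **(G3)** *A random point of $\Gamma$ with mean $0$ is light with probability at most $\omega$.* On the vertices of each copy, the probabilities must be proportional to the $w_i$.

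We now fix $\rho$. For $j\geq1$ put
$$N_j=64^{j+3},\qquad K_j=\sum_{i=1}^j(i+3),\qquad \varepsilon_j=\frac{\omega}{N_1\cdots N_{j-1}}=\omega\,64^{-K_{j-1}},$$
where $K_0=0$. Put also
$$B=\sum_{j\ge1}2^{8(j+3)-K_{j-1}},\qquad\sigma=4Bg^2\sqrt\omega .$$
The series converges because $K_j$ grows quadratically. As $\rho$ grows, $g$ grows linearly and $\omega$ decays exponentially. So we can fix $\rho$, **independently of $n$**, with
$$\sigma^2+6g^2\sigma+\omega<1\qquad\text{and}\qquad B\omega<\tfrac12. \tag{5}$$
In particular,
$$(j+3)N_j\varepsilon_j\le B\omega<\tfrac12\qquad\text{for all }j. \tag{6}$$

### 5.2. The point configuration

Let $n\ge r+6$ and $k=n-r-1$. Split the coordinates of $\mathbb R^k$ into $m\ge2$ consecutive blocks, of lengths $\ell_j=j+3$ for $j<m$ and $1\le\ell_m\le m+3$. Write $x=(x_1,\dots,x_m)$ in blocks. Let $C_j=\{0,1\}^{\ell_j}$, and let $\mathbf 1$ denote an all-ones block. Define
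$$X=\{x\in\{0,1\}^k:\ x_j\ne\mathbf 1\text{ for all }j<m\}.$$
A union bound gives $|X|\ge\frac78\,2^k$.

Let $D_j$ be the set of the $2\ell_j$ signed unit vectors in $\mathbb Z^{\ell_j}$. For $2\le j\le m$, choose an injection $\kappa_j:D_j\to C_{j-1}\setminus\{0\}$. This is possible because $2(j+3)<2^{j+2}$. Since $|D_1|=8$, we may name the eleven light vertices $p_d$ (for $d\in D_1$), $p_*$, $q_+$ and $q_-$.

Let $A\subset\mathbb Z^r\times\mathbb Z^k$ consist of the following points, where each $c_i$ ranges over $C_i$.

* **Level 0:** the points $(s,x)$ with $x\in X$ and $s\in\Gamma$ different from $p_*$ and all $p_d$.
* **Level 1:** the points $(p_d,\ c_1+d,\ c_2,\dots,c_m)$ with $d\in D_1$.
* **Level $j$, for $2\le j\le m$:** the points
$$\big(p_*,\ N_1\mathbf 1,\dots,N_{j-2}\mathbf 1,\ N_{j-1}\mathbf 1+\kappa_j(d),\ c_j+d,\ c_{j+1},\dots,c_m\big),\qquad d\in D_j.$$

Put $\hat A=A\cup(\{0\}\times\{0,1\}^k)$. It has the following property.

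**(T)** *Among points $(s,x)\in\hat A$ with $s$ and the first $b-1$ scalar coordinates of $x$ fixed, the $b$-th scalar coordinate of $x$ lies in a set of two consecutive integers.*

For $s\ne p_*$, this holds because $x$ lies in one translate of $\{0,1\}^k$. For $s=p_*$, block 1 lies in $N_1\mathbf 1+C_1$. If it differs from $N_1\mathbf 1$, it determines the level and $d$, and the remaining blocks lie in one translated cube. If it equals $N_1\mathbf 1$, then block 2 lies in $N_2\mathbf 1+C_2$, and the argument repeats.

**Lemma 3.** *Let $Y$ be a random point of $A$ whose mean $(s,x)$ is a lattice point.*

*(a) If $s\ne0$, then $Y$ is constant.*

*(b) If $s=0$, then $x\in\{0,1\}^k$, and each scalar coordinate of $Y$ in block $j$ has standard deviation at most $2N_j\sqrt{\varepsilon_j}$.*

*Proof.* (a) By (G1), $s$ is a vertex of $G$, so the $\mathbb Z^r$-component of $Y$ is constant. A random variable supported on two consecutive integers and having integer mean is constant. Now apply (T) to the remaining coordinates in order.

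(b) Let $W_j$ be the probability that $Y$ has level at least $j$. A coordinate in block $j$ lies

* in $\{0,1\}$ at levels below $j$,
* in $[-1,2]$ at level $j$,
* in $\{N_j,N_j+1\}$ at levels above $j$.

We show by induction that $W_j\le\varepsilon_j$ and $x_j\in C_j$. By (G3), $W_1\le\omega=\varepsilon_1$. Suppose $W_j\le\varepsilon_j$. Each coordinate of $x_j$ is an integer in $[-W_j,\,1+N_jW_j]$, so it is $0$ or $1$ by (6).

Now let $j<m$. At level 0, the coordinates of block $j$ sum to at most $\ell_j-1$. By (6), the coordinates of $x_j$ therefore sum to at most
$$\ell_j-(1-W_1)+\ell_jN_jW_j<\ell_j .$$
So some coordinate of $x_j$ is zero. Taking the mean of that coordinate of $Y$ gives $0\ge N_jW_{j+1}-W_j$. Hence $W_{j+1}\le\varepsilon_{j+1}$, completing the induction.

Finally, let $\xi$ be a coordinate of $Y$ in block $j$. Since $\mathbb E\xi\in\{0,1\}$,
$$\operatorname{Var}\xi=\mathbb E[\xi(\xi-1)]\le N_j(N_j+1)W_j\le4N_j^2\varepsilon_j.\qquad∎$$

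### 5.3. The lift

There are integer linear forms $\alpha$ on $\mathbb R^r$ and $\beta$ on $\mathbb R^k$ such that:

* $f(s,x)=\alpha(s)+\beta(x)$ is injective on $\hat A$;
* the coefficients of $\alpha$ lie in $[0,g^2]$;
* the $b$-th coefficient of $\beta$ lies in $[0,g^24^b]$.

To see this, choose the coefficients one at a time, keeping the partial form injective on the projection of $\hat A$ to the coordinates used so far. Each pair of points in the new projection excludes at most one value of the new coefficient. The projections have at most $g$ points during the first $r$ steps. By (T), they have at most $g2^b$ points after $b$ further steps. This gives the stated ranges.

Each $u_i$ has $\ell_1$-norm at most $3$, so $|\alpha|\le3g^2$ on $\Gamma$.

Let $\varphi(q_\pm)=\pm1$, and let $\varphi=0$ on the rest of $\Gamma$. Define
$$t(s,x)=\beta(x)^2+2\alpha(s)\beta(x)+\varphi(s),\qquad Q=\operatorname{conv}\{(v,t(v)):v\in A\}\subset\mathbb R^n .$$

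**Step 1: every lattice point of $Q$ has the form $(v,t(v))$ with $v\in\hat A$.**

Write the lattice point as $(v,z)=(\mathbb EY,\mathbb Et(Y))$, where $Y=(Y',Y'')$ is a random point of $A$. In case (a) of Lemma 3 we are done. In case (b), $v=(0,x)\in\hat A$.

The coefficients of $\beta$ in block $j$ sum to at most $2g^24^{K_j}$. By Lemma 3 and the triangle inequality, the standard deviation of $\beta(Y'')$ is at most
$$\sum_{j}2g^24^{K_j}\cdot2N_j\sqrt{\varepsilon_j}=4g^2\sqrt\omega\sum_j2^{8(j+3)-K_{j-1}}\le\sigma .$$
Since $\mathbb E\alpha(Y')=0$,
$$z-t(v)=\operatorname{Var}\beta(Y'')+2\,\mathbb E\big[\alpha(Y')(\beta(Y'')-\beta(x))\big]+\mathbb E\varphi(Y').$$
By (G3) and (5), $|z-t(v)|\le\sigma^2+6g^2\sigma+\omega<1$. Both $z$ and $t(v)$ are integers, so they are equal.

**Step 2: $L(Q)=1$.**

Suppose points $v_i=(s_i,x^{(i)})\in\hat A$ satisfy
$$v_1+v_2=v_3+v_4,\qquad t(v_1)+t(v_2)=t(v_3)+t(v_4).$$
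By (G2), $\{s_1,s_2\}=\{s_3,s_4\}$. The function $t-f^2$ depends only on $s$. So the pairs $(f(v_1),f(v_2))$ and $(f(v_3),f(v_4))$ have the same sum and the same sum of squares. They therefore agree up to order. Since $f$ is injective, $\{v_1,v_2\}=\{v_3,v_4\}$. By Step 1, $Q\cap\mathbb Z^n$ is Sidon.

**Step 3: for each $x\in X$, the point $(0,x,t(0,x))$ is interior to $Q$.**

Suppose a linear form $\psi(s,x',z)=\psi_0(s)+\psi_1(x')+\gamma z$ attains its minimum over $Q$ at this point. We must show $\psi=0$.

Let $s$ range over the vertices of the copy of $\Sigma$ containing $q_\pm$. Average the lifts of the points $(s,x)\in A$ with weights $w_i/h$. This gives $(0,x,t(0,x)\pm\omega)\in Q$, so $\gamma=0$.

Next let $(p,x')\in A$ have positive level. Average it, with the same weights, with the level-0 points $(s,x)$, where $s$ runs over the other vertices of the copy containing $p$. This gives $(0,\,x+\omega(x'-x))\in\operatorname{conv}A$. Hence $\psi_1(x'-x)\ge0$.

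Apply this at level $j$, with $c_i=x_i$ for $i\ge j$. Then $x'-x$ equals $d$ in block $j$ and vanishes in later blocks. If $\psi_1$ vanishes on the earlier blocks, it is therefore nonnegative on all signed unit vectors of block $j$, and so vanishes on block $j$. By induction, $\psi_1=0$.

Finally, $A$ projects onto $\Gamma$ and $0$ is interior to $G$. So $\psi_0=0$.

Thus $L(Q)=1$, and $Q$ has at least $\frac78\,2^{n-r-1}$ interior lattice points, where $r$ is an absolute constant. For $2\le n<r+6$, the simplex $K$ from Section 3 has $L(K)=1$ and an interior lattice point. So $c=2^{-r-5}$ works for all $n\ge2$. ∎

## 6. Proof of Theorem C

We use Lenstra's theorem [6]: an integer linear program in a fixed number of variables can be solved in polynomial time.

In fixed dimension, vertex and inequality descriptions can be converted into each other in polynomial time. So let
$$P=\{x:\langle a_j,x\rangle\le b_j,\ 1\le j\le p\}$$
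with integer data. We may assume that $P$ has at least two lattice points. Lenstra's theorem lets us test this, and otherwise $L(P)=0$.

By [2, Proposition 2.6], there is a maximal decomposition of the form
$$z+\sum_{i=1}^qm_i[0,v_i]\subseteq P,\qquad q\le2^n-1,\qquad\sum m_i=L(P), \tag{7}$$
with $z\in\mathbb Z^n$, nonzero $v_i\in\mathbb Z^n$, and positive integers $m_i$. We recall the reason. Take an inclusion-minimal sum of $L(P)$ lattice segments in $P$, and group parallel segments. Its generators are primitive. If two nonparallel generators $v,w$ were congruent modulo 2, we could replace $[0,v]+[0,w]$ by the smaller set $2[0,(v+w)/2]$.

The obstacle to integer programming is that the products $m_iv_i$ are bilinear. The next lemma removes it. Its rounding of slacks to powers of two is a device familiar from bounds on vertices of integer hulls [5].

**Lemma 4.** *One can compute in polynomial time a set $\mathcal D\subset\mathbb Z^n\setminus\{0\}$ such that, in every maximal decomposition (7), $m_i\ge2$ implies $v_i\in\mathcal D$.*

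*Proof.* Let $m=m_i\ge2$ and $v=v_i$. Put $Z'=\sum_{l\ne i}m_l[0,v_l]$ and
$$P'=\{x:x+Z'\subseteq P\}=\{x:\langle a_j,x\rangle\le b_j'\text{ for all }j\},$$
where $b_j'=b_j-h_{Z'}(a_j)$ is an integer at most $b_j$. Then $P'$ contains $[z,z+mv]$. By maximality, it contains no sum of more than $m$ lattice segments.

Let $z_0=z+\lfloor m/2\rfloor v$ and $s_j=b_j'-\langle a_j,z_0\rangle+1$. Then $1\le s_j\le R$, where
$$R=1+\max_j\max_{x\in P}\,(b_j-\langle a_j,x\rangle)$$
is computable in polynomial time. Define a norm by $\|y\|=\max_j|\langle a_j,y\rangle|/s_j$. For $y\in\mathbb Z^n$, we have $\|y\|<1$ if and only if both points $z_0\pm y$ lie in $P'$. Hence $\lfloor m/2\rfloor\,\|v\|<1$, while $m\|w\|\ge1$ for every nonzero $w\in\mathbb Z^n$. It follows that
$$\|v\|\le3\|w\|\qquad\text{for all }w\in\mathbb Z^n\setminus\{0\}.$$

Round each $s_j$ down to a power of two $\tilde s_j$. Among the vectors $a_j/\tilde s_j$, choose $n$ whose determinant is largest in absolute value. Let $U$ be the nonsingular matrix with these rows. By Cramer's rule, each $a_j/\tilde s_j$ is a combination of the rows of $U$ with coefficients in $[-1,1]$. Therefore
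$$\tfrac12\|Uy\|_\infty\le\|y\|\le n\|Uy\|_\infty .$$
Writing $\lambda(U)=\min_{w\in\mathbb Z^n\setminus\{0\}}\|Uw\|_\infty$, we obtain
$$\|Uv\|_\infty\le6n\,\lambda(U). \tag{8}$$

Each row of $U$ has the form $a_j/2^e$ with $0\le e\le\log_2R$. So $U$ belongs to a list of at most $(p(1+\log_2R))^n$ nonsingular matrices that depends only on $P$.

For each such $U$, the open cubes of side $\lambda(U)$ centred at the points of $U\mathbb Z^n$ are disjoint. So (8) has at most $(12n+1)^n$ integer solutions. Lenstra's theorem computes $\lambda(U)$, after splitting $w\ne0$ into the $2n$ cases $\pm w_l\ge1$. It then lists the solutions of (8) in lexicographic order. Let $\mathcal D$ consist of all nonzero solutions, over all $U$ in the list. ∎

The algorithm runs through all $q\le2^n-1$. For each $i\le q$ it tries every option of the following two kinds.

1. Fix $v_i\in\mathcal D$, and let $m_i\ge1$ be an integer variable.
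2. Fix $m_i=1$, and let $v_i\in\mathbb Z^n$ be variable, subject to one of the $2n$ constraints $\pm(v_i)_l\ge1$.

There are at most $2^n(|\mathcal D|+2n)^{2^n}$ combinations, which is polynomial for fixed $n$. For each combination, with $z\in\mathbb Z^n$ also variable, maximize $\sum m_i$ subject to
$$z+\sum_{i\in J}m_iv_i\in P\qquad\text{for all }J\subseteq\{1,\dots,q\}.$$
In each product $m_iv_i$ one factor is fixed. So this is an integer linear program in at most $n2^n$ variables.

Every feasible solution gives a sum of $\sum m_i$ lattice segments in $P$. By Lemma 4, the decomposition (7) is feasible for one of the programs. The largest optimum is therefore $L(P)$, and a corresponding solution is a maximal decomposition. ∎

## References

1. G. Averkov, A. E. Brose, J. A. De Loera, G. Lopez-Campos, A. J. Torres, *On lattice diameter segments: algorithms and structure*, arXiv:2508.20009.
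2. O. Beckwith, M. Grimm, J. Soprunova, B. Weaver, *Minkowski length of 3D lattice polytopes*, arXiv:1202.0524.
3. M. Blanco, F. Santos, *Enumeration of lattice 3-polytopes by their number of lattice points*, Discrete Comput. Geom. 60 (2018), 756–800.
4. M. D. Choi, T. Y. Lam, B. Reznick, *Lattice polytopes with distinct pair-sums*, arXiv:math/0011068.
5. W. Cook, M. Hartmann, R. Kannan, C. McDiarmid, *On integer points in polyhedra*, Combinatorica 12 (1992), 27–37.
6. H. W. Lenstra, Jr., *Integer programming with a fixed number of variables*, Math. Oper. Res. 8 (1983), 538–548.
7. K. Meyer, I. Soprunov, J. Soprunova, *$\mathbb F_q$-zeros of sparse trivariate polynomials and toric 3-fold codes*, arXiv:2105.10071.
8. I. Soprunov, J. Soprunova, *Toric surface codes and Minkowski length of polygons*, arXiv:0802.2088.
9. I. Soprunov, J. Soprunova, *Eventual quasi-linearity of the Minkowski length*, arXiv:1412.4404.
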